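\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\la}{\lambda}
\newcommand{\tp}{{\mathsf t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the three-point Pick theorem in~the~polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosi\'nski proved that the nodes of a non-degenerate extremal three-point Pick problem in the polydisc lie on an analytic disc along which every solution is a Blaschke product of degree two.

We give a short proof, the same in all dimensions. It uses only the Hahn--Banach theorem, Pick's theorem in the unit disc and the algebra of $3\times 3$ matrices. The reduction of the problem to three variables is recovered as well.
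\end{abstract}

\maketitle

\section{Introduction}

This note concerns interpolation at three points by bounded holomorphic functions. We write $\DD$ for the open unit disc, $\TT$ for its boundary, and $H^\infty(D)$ for the algebra of bounded holomorphic functions on a domain $D\subset\CC^n$, with the supremum norm.

Given distinct \emph{nodes} $z_1,\ldots,z_N\in D$ and numbers $\sigma_1,\ldots,\sigma_N\in\DD$, the \emph{Pick problem} asks for $F\in H^\infty(D)$ with $\|F\|\leq1$ and $F(z_j)=\sigma_j$ for all $j$. We then say that $F$ \emph{interpolates} the problem; by the maximum principle $F(D)\subset\DD$. A problem is \emph{extremal} if it has an interpolating function, but none of norm less than $1$. A three-point problem is \emph{non-degenerate} if none of its two-point subproblems is extremal.

The case $D=\DD$ was settled by Pick \cite{Pick}, and the case $D=\DD^2$ by Agler (see \cite{AMbook}). Agler and McCarthy \cite{AM} studied three-point problems in the bidisc in detail. These results on the bidisc rest on And\^o's inequality, which fails in more variables. Kosi\'nski \cite{Kos} treated three points in every polydisc by means of analytic discs; see also \cite{KTZ} for the bidisc and \cite{KZ} for the ball. As in \cite[Section 4]{Kos}, a holomorphic map $\phi:\DD\to D$ is a \emph{$3$-complex geodesic}, and a holomorphic $F:D\to\DD$ is its \emph{left inverse}, if $F\circ\phi$ is a Blaschke product of degree $2$.

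\bigskip

Our aim is to give a new proof of his main result.

\begin{theorem}[Kosi\'nski]\label{main}
For each non-degenerate extremal three-point Pick problem in $\DD^n$, $n\geq1$, there is a $3$-complex geodesic which passes through the nodes and has every interpolating function as a left inverse.
\end{theorem}

Knese \cite{Knese} used the results of \cite{Kos} to prove von Neumann's inequality for commuting $3\times3$ contractions, and a recent application is given in \cite{KM}. The preprint \cite{Panja} approaches that inequality, for triples of matrices, through dilations, but does not deal with geodesics. We know of no proof of Theorem~\ref{main} other than the original one. That proof parametrizes the problems which come from geodesics and shows, by invariance of domain and a study of boundaries and exceptional sets, that there are no others. It passes in turn through the cases $n=2$, $n=3$ and $n\geq4$.

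We construct the geodesic directly from a supporting functional. It is a standard idea to use duality to attach to an extremal problem a contractive matrix representation of the algebra; see Cole, Lewis and Wermer \cite{CLW}. The new point is that for three nodes the representation can be chosen to consist of \emph{symmetric} matrices. Symmetric $3\times3$ matrices are tied to the unit disc by a result of Garcia, Poore and Ross \cite{GPR} and of Rochberg \cite{Roch}, and we include a proof of the version we need. No result of \cite{Kos} is assumed.

\section{Statement of results}

From now on we consider a non-degenerate extremal problem
\begin{equation}\tag{$*$}
D\to\DD,\qquad z_j\mapsto\sigma_j,\quad j=1,2,3.
\end{equation}
Theorem~\ref{main} follows by applying the next statement to the coordinate functions. Note that the domain in it is arbitrary.

\begin{prop}\label{prop:disc}
Let $(*)$ be a non-degenerate extremal problem in a domain $D\subset\CC^n$. There are distinct points $\la_1=0,\la_2,\la_3\in\DD$ such that the matrix
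$$
P(f)=\left(\frac{1-f(z_j)\overline{f(z_k)}}{1-\la_j\bar\la_k}\right)_{j,k=1}^3
$$
is positive semi-definite for every $f\in H^\infty(D)$ with $\|f\|\leq1$, and has rank $2$ if $f$ interpolates $(*)$.
\end{prop}

We shall also recover the form of the geodesic and the explicit solutions found in \cite{Kos}; the uniqueness questions studied there are not discussed. The solutions are built from the \emph{magic functions}
$$
\Phi_{s,\eta}(\zeta_1,\zeta_2)=\frac{s\zeta_1+(1-s)\zeta_2+\eta\zeta_1\zeta_2}{1+\eta((1-s)\zeta_1+s\zeta_2)},\qquad s\in[0,1],\ \eta\in\TT .
$$
The normalization below can always be achieved by automorphisms.

\begin{prop}\label{prop:form}
Let $D=\DD^n$, $z_1=0$ and $\sigma_1=0$.
\begin{enumerate}
\item After a permutation of coordinates, the geodesic in Theorem~\ref{main} can be chosen as $\phi=(\phi',\phi'')$, where $\phi'$ consists of $k\geq1$ Blaschke products of degree $1$ or $2$, and for every interpolating $F$ the value $F(\phi'(\la),w)$ is independent of $w\in\DD^{n-k}$.
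\item Up to rotations of the coordinates and of the target disc, $(*)$ is interpolated by a Blaschke product of degree $2$ in one variable or by a function
\begin{equation}\label{eq:form}
\zeta\mapsto\Phi_{s,\eta}\bigl(\Phi_{s',\eta'}(\zeta_{r_1},\zeta_{r_2}),\zeta_{r_3}\bigr),\qquad r_1,r_2,r_3\in\{1,\ldots,k\}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{remark}
The introduction of \cite{Kos} describes geodesics as discs all of whose components are Blaschke products of degree at most $2$. By part (1) our geodesic is of this kind once superfluous variables are dropped. This proviso is necessary. For distinct $\mu_j\in\DD$ the problem $(\mu_j,\mu_j/2)\mapsto\mu_j^2$ is extremal and non-degenerate. If its solution $\zeta_1^2$ is a left inverse to a disc $\phi$ through the nodes, then $\phi_1$ is an automorphism, and we may take it to be the identity. Then $\phi_2(\la)=\la/2$ at three points, which by Rouch\'e's theorem is impossible for a Blaschke product of degree at most $2$.
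\end{remark}

Section~\ref{sec:prel} collects known facts. The main construction is carried out in Section~\ref{sec:main}, and Proposition~\ref{prop:disc} and Theorem~\ref{main} are deduced in Section~\ref{sec:proof}. Proposition~\ref{prop:form}, which is not needed for the theorem, is proved in Section~\ref{sec:left}. We close with comments on the scope of the method.

\section{Preliminaries}\label{sec:prel}

We use \emph{Pick's theorem} in the following form (see \cite[Chapter I, Section 2]{Gar}). Let $\la_1,\ldots,\la_N\in\DD$ be distinct and let $w_1,\ldots,w_N\in\CC$. A function $g\in H^\infty(\DD)$ with $\|g\|\leq1$ and $g(\la_j)=w_j$ exists if and only if the matrix $\bigl((1-w_j\bar w_k)/(1-\la_j\bar\la_k)\bigr)$ is positive semi-definite. If this matrix is also singular, then $g$ is unique and is a Blaschke product whose degree equals the rank.

Vectors are columns. For a complex matrix $T$ we denote by $T^\tp$ its transpose, by $T^*$ its conjugate transpose and by $\|T\|$ its Euclidean operator norm. We call $T$ \emph{symmetric} if $T^\tp=T$ and \emph{orthogonal} if $T^\tp T=I$. An orthogonal matrix need not be real or unitary.

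The first lemma is a special case of Takagi's factorization.

\begin{lemma}\label{lem:takagi}
If $T$ is symmetric and $\|T\|=1$, then $Tx=\bar x$ for some $x\neq0$.
\end{lemma}

\begin{proof}
Since $T^*=\overline T$, there is $v\neq0$ with $\overline TTv=v$. The vector $x=v+\overline{Tv}$ satisfies $Tx=\bar x$. If it is zero, take $x=iv$ instead.
\end{proof}

The second is a version of \cite[Theorem 5.1]{GPR} and \cite[Theorem 29]{Roch}.

\begin{lemma}\label{lem:gram}
Let $G=(g_{jk})$ be a $3\times3$ Hermitian matrix which is positive definite and orthogonal. Suppose that each row of $G$ has a non-zero entry off the diagonal. Then there are $d_1,d_2,d_3\in\CC\setminus\{0\}$ and distinct $\la_1=0,\la_2,\la_3\in\DD$ such that
$$
g_{jk}=\frac{d_j\bar d_k}{1-\la_j\bar\la_k},\qquad j,k=1,2,3.
$$
\end{lemma}

\begin{proof}
We have $\det G=1$ and $G^{-1}=G^\tp$, so each entry of $G$ equals its cofactor. Thus for $\{i,j,k\}=\{1,2,3\}$
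\begin{equation}\label{eq:cof}
g_{ii}g_{jj}-g_{ji}g_{ij}=g_{kk},\qquad g_{ii}g_{jk}-g_{ji}g_{ik}=-g_{kj}.
\end{equation}
If $g_{jk}=0$, the second identity gives $g_{ji}=0$ or $g_{ki}=0$, contrary to the assumption. So no entry vanishes. Put $d_j=g_{j1}/\sqrt{g_{11}}$ and
$$
c_{jk}=1-\frac{d_j\bar d_k}{g_{jk}}=\frac{g_{11}g_{jk}-g_{j1}g_{1k}}{g_{11}g_{jk}},\qquad j,k=1,2,3.
$$
The Hermitian matrix $(c_{jk})$ has zero first row and column, and by \eqref{eq:cof}
$$
c_{22}=\frac{g_{33}}{g_{11}g_{22}},\qquad c_{33}=\frac{g_{22}}{g_{11}g_{33}},\qquad c_{23}=-\frac{g_{32}}{g_{11}g_{23}}.
$$
Hence $c_{22},c_{33}>0$ and $c_{22}c_{33}=|c_{23}|^2$, so $c_{jk}=\la_j\bar\la_k$ for some $\la_1=0,\la_2,\la_3\in\CC$. These points lie in $\DD$ because $c_{jj}<1$, and the formula for $g_{jk}$ follows. They are distinct because no two rows of $G$ are proportional.
\end{proof}

\section{Main construction}\label{sec:main}

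Fix a function $F$ interpolating $(*)$. For $f\in H^\infty(D)$ put
$$
\Delta_f=\diag(f(z_1),f(z_2),f(z_3)).
$$
Extremality means that $F$ is at distance $1$ from the subspace of functions vanishing at the nodes. By the Hahn--Banach theorem some linear functional $\ell$ of norm $1$ annihilates this subspace and satisfies $\ell(F)=1$. It is a linear combination of the three evaluations. Taking square roots of the coefficients, we get $u\in\CC^3\setminus\{0\}$ with
$$
\ell(f)=\sum_{j=1}^3u_j^2f(z_j),\qquad f\in H^\infty(D).
$$
For $a\in\CC$ define $v_a=au+\bar a\Delta_Fu\in\CC^3$.

\begin{lemma}\label{lem:var}
Let $a\in\CC$ and let $p\in H^\infty(D)$ satisfy $\re p\geq0$. Then
\begin{equation}\label{eq:var}
\re\,(v_a^\tp\Delta_pv_a)\geq0.
\end{equation}
Moreover, $v_a^\tp v_a$ is real and positive if $a\neq0$.
\end{lemma}

\begin{proof}
As $a\mapsto v_a$ is $\RR$-linear, we may assume that $|a|=1$. The function $\kappa(\la)=(a-\bar a\la)/(a+\bar a\la)$ maps $\DD$ conformally onto the right half-plane, and $\kappa'(\la)=-2/(a+\bar a\la)^2$. For $t\geq0$ the function
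$$
F_t=\kappa^{-1}\circ(\kappa\circ F+tp)
$$
maps $D$ into $\DD$, so $\re\ell(F_t)\leq1=\ell(F_0)$. This gives \eqref{eq:var}, since
$$
\frac{d}{dt}\Big|_{t=0^+}\ell(F_t)=-\frac12\sum_{j=1}^3u_j^2(a+\bar a\sigma_j)^2p(z_j)=-\frac12\,v_a^\tp\Delta_pv_a .
$$

The constants $p=\pm i$ and $p=1$ show that $v_a^\tp v_a$ is real and non-negative. Suppose that it is zero. Then \eqref{eq:var} with $p=\|h\|-h$ gives $\re(v_a^\tp\Delta_hv_a)\leq0$ for every $h\in H^\infty(D)$. Let $h$ be a polynomial in $F$ with $h(z_j)=\sigma_j/(a+\bar a\sigma_j)^2$ for $j=1,2,3$. Then $v_a^\tp\Delta_hv_a=\ell(F)=1$, a contradiction.
\end{proof}

By the lemma and polarization, $V=\{v_a:a\in\CC\}$ is a real plane on which the bilinear form $v^\tp w$ is a real inner product. Choose a basis $q_1,q_2$ of $V$ orthonormal for this form. Let $q_3=q_1\times q_2$ be the cross product, taken without complex conjugation. Then $q_3^\tp q_1=q_3^\tp q_2=0$, and $q_3^\tp q_3=1$ by Lagrange's identity. So the matrix $Q$ with columns $q_1,q_2,q_3$ is orthogonal, and it maps $E=\RR^2\times\{0\}$ onto $V$. Define
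$$
T_f=Q^\tp\Delta_fQ=Q^{-1}\Delta_fQ,\qquad f\in H^\infty(D).
$$
Each $T_f$ is symmetric, and $f\mapsto T_f$ is a unital algebra homomorphism. Inequality \eqref{eq:var} now reads
\begin{equation}\label{eq:plane}
\re\,(y^\tp T_py)\geq0\qquad\text{whenever } y\in E \text{ and } \re p\geq0 .
\end{equation}
The key step is that positivity on this one plane forces contractivity on all of $\CC^3$.

\begin{lemma}\label{lem:key}
We have $\|T_f\|\leq\|f\|$ for every $f\in H^\infty(D)$, and $\|T_F\|=1$.
\end{lemma}

\begin{proof}
If the inequality fails, then after scaling there is $f$ with $\|f\|<1=\|T_f\|$. Lemma~\ref{lem:takagi} gives $x\neq0$ with $T_fx=\bar x$. These relations persist when $(f,x)$ is replaced by $(\bar\omega^2f,\omega x)$ with $\omega\in\TT$. So we may assume that the third coordinate of $x$ has zero real part. Then
$$
y:=x+\bar x=T_{1+f}\,x
$$
lies in $E$, and $y\neq0$ because $1+f$ is invertible in $H^\infty(D)$. The bounded function $p=(1-f)/(1+f)$ satisfies $\re p\geq\varepsilon$ for some $\varepsilon>0$, and
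$$
T_py=T_{1-f}\,x=x-\bar x\in i\RR^3 .
$$
Therefore $\re(y^\tp T_{p-\varepsilon}\,y)=-\varepsilon\,y^\tp y<0$, which contradicts \eqref{eq:plane}.

For the second claim put $w=Q^\tp u\neq0$. The vector $aw+\bar aT_Fw=Q^\tp v_a$ lies in $E$ for every $a\in\CC$. Subtracting the real vector $aw+\bar a\bar w$, we see that $\bar a(T_Fw-\bar w)$ is real for every $a$. Hence $T_Fw=\bar w$, and $\|T_F\|\geq1$.
\end{proof}

\section{Proof for the polydisc}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
The matrix $G=(g_{jk})=QQ^*$ is positive definite. It is also orthogonal, since $Q$ and $Q^*$ are. From $QT_f=\Delta_fQ$ we obtain
$$
K(f):=\Bigl(\bigl(1-f(z_j)\overline{f(z_k)}\bigr)g_{jk}\Bigr)_{j,k=1}^3=G-\Delta_fG\Delta_f^*=Q(I-T_fT_f^*)Q^* .
$$
By Lemma~\ref{lem:key} the matrix $K(f)$ is positive semi-definite if $\|f\|\leq1$, positive definite if $\|f\|<1$, and singular if $f=F$.

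As $(*)$ is non-degenerate, at any two nodes $F$ agrees with a function of norm less than $1$. So each principal $2\times2$ submatrix of $K(F)$ is positive definite, and $K(F)$ has rank $2$. It also follows that each row of $G$ has a non-zero entry off the diagonal. Indeed, otherwise the singular matrix $K(F)$ would be a direct sum of two positive definite blocks.

Thus Lemma~\ref{lem:gram} applies. It gives points $\la_j$ for which $K(f)=A\,P(f)A^*$ for all $f$, where $A=\diag(d_1,d_2,d_3)$ is invertible. Since $P(f)=P(F)$ for every interpolating $f$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\la_1,\la_2,\la_3$ from Proposition~\ref{prop:disc} with $D=\DD^n$. The coordinate functions $\pi_1,\ldots,\pi_n$ have norm $1$, so each $P(\pi_r)$ is positive semi-definite. Pick's theorem gives $\phi_r\in H^\infty(\DD)$ with $\|\phi_r\|\leq1$ and $\phi_r(\la_j)=\pi_r(z_j)$. By the maximum principle $\phi=(\phi_1,\ldots,\phi_n)$ maps $\DD$ into $\DD^n$, and $\phi(\la_j)=z_j$.

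Let $F$ be any interpolating function. Then $F\circ\phi$ interpolates the problem $\la_j\mapsto\sigma_j$ in $\DD$, whose Pick matrix $P(F)$ has rank $2$. By Pick's theorem the only solution of that problem is a Blaschke product $b$ of degree $2$. Hence $F\circ\phi=b$.
\end{proof}

\section{Left inverses}\label{sec:left}

We keep the notation of the last proof and put $m_\alpha(\la)=(\alpha-\la)/(1-\bar\alpha\la)$ and $b_\alpha(\la)=\la m_\alpha(\la)$ for $\alpha\in\DD$. The argument for part (2) below follows \cite[Section 3]{Kos}.

\begin{proof}[Proof of Proposition~\ref{prop:form}]
(1) If $P(\pi_r)$ is singular, then $\phi_r$ is a Blaschke product of degree $1$ or $2$. Let $\phi'$ consist of these components. For every other $r$ the matrix $P(c\pi_r)$ is positive definite for some $c>1$, so we may choose $\phi_r$ with $\|\phi_r\|<1$.

Let $B=m_{\la_1}m_{\la_2}m_{\la_3}$. For small $w\in\CC^{n-k}$ the disc $(\phi',\phi''+Bw)$ lies in $\DD^n$ and sends $\la_j$ to $z_j$, so its composition with $F$ is again $b$. By the identity principle $F(\phi'(\la),\cdot)\equiv b(\la)$ when $B(\la)\neq0$, and by continuity for all $\la$. Since $b$ is not constant, $k\geq1$.

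(2) If some $\phi_r$, $r\leq k$, has degree $1$, then $b\circ\phi_r^{-1}\circ\pi_r$ interpolates $(*)$. Otherwise, after rotations, $\phi'=(b_{\alpha_1},\ldots,b_{\alpha_k})$ and $b=b_\gamma$. Let $H=F(\cdot,0):\DD^k\to\DD$ and $t_r=\frac{\partial H}{\partial\zeta_r}(0)$. The Schwarz lemma shows that $\sum|t_r|\leq1$ and that, for real $\rho$ near $1$, the function
$$
h_\rho(\la)=H(b_{\rho\alpha_1}(\la),\ldots,b_{\rho\alpha_k}(\la))/\la
$$
has norm at most $1$. Expand $H$ to second order and use $b_\alpha(\la)=\alpha\la-(1-|\alpha|^2)\la^2+\cdots$. Together with the Schwarz--Pick lemma this gives
$$
1\geq|h_\rho(0)|^2-\re h_\rho'(0)=\re\sum t_r+C\rho^2,
$$
with $C$ independent of $\rho$. Equality holds at $\rho=1$, as $h_1=m_\gamma$. Hence $C=0$ and $\re\sum t_r=1$. So $t_r\geq0$ for all $r$, and $\gamma=h_1(0)=\sum t_r\alpha_r$ lies in the convex hull of the $\alpha_r$. By Carath\'eodory's theorem in the plane,
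$$
\gamma=s\bigl(s'\alpha_{r_1}+(1-s')\alpha_{r_2}\bigr)+(1-s)\alpha_{r_3}
$$
for some $s,s'\in[0,1]$ and some indices $r_1,r_2,r_3\leq k$, not necessarily distinct.

Direct computation gives
$$
\frac1{1+\eta\Phi_{s,\eta}(\zeta_1,\zeta_2)}=\frac s{1+\eta\zeta_1}+\frac{1-s}{1+\eta\zeta_2}
$$
and
$$
\frac1{1+\eta b_\alpha(\la)}=\frac{1-\bar\alpha\la}{1+(\eta\alpha-\bar\alpha)\la-\eta\la^2}.
$$
As $\la\mapsto1/(1+\eta\la)$ maps $\DD$ onto a half-plane, the first identity shows that $\Phi_{s,\eta}(\DD^2)\subset\DD$. Given $\alpha,\beta\in\DD$, choose $\eta\in\TT$ with $\eta(\alpha-\beta)=\bar\alpha-\bar\beta$. The last denominator is then the same for all points of the segment $[\alpha,\beta]$, and therefore
$$
\Phi_{s,\eta}(b_\alpha,b_\beta)=b_{s\alpha+(1-s)\beta}.
$$
Applying this twice, we obtain a function \eqref{eq:form} whose composition with $\phi$ is $b_\gamma$. It interpolates $(*)$.
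\end{proof}

\section{Relations with other interpolation problems}

The polydisc enters the proof of Theorem~\ref{main} only at the end, where the components of $\phi$ are chosen independently of one another. In a general domain Proposition~\ref{prop:disc} still compares $(*)$ with an extremal problem in $\DD$, but it does not supply an analytic disc in that domain.

The number of nodes matters in Lemmas~\ref{lem:gram} and~\ref{lem:key}. For $N$ nodes the plane $E$ has codimension $N-2$ in $\RR^N$, while only one parameter $\omega\in\TT$ is available to move $\omega x+\bar\omega\bar x$ into it. This agrees with the observation in the last section of \cite{Kos} that Theorem~\ref{main} does not extend to four or more points.

\end{document}
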